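\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assum}{Assumption}
\def\mn{\medskip\noindent}
\def\ep{\epsilon}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\TL{\mathbb{T}_L}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\var{\mathrm{Var}}
\newcommand{\osc}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Fixation Times and Tarnita's Formula\\ for Evolutionary Games on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider evolutionary games with selection strength $w$, and other voter model perturbations, on the torus with $N$ points in $d\ge3$. Cox and Durrett proved an ODE limit and Tarnita's formula for $N^{-1}\ll w\ll N^{-2/d}$, and gave bounds of different orders on survival times for $w\gg N^{-2/d}$. We prove three results. (i) Deviations from the ODE have probability $\exp(-cNw)$, and we identify their cost. (ii) For all $N^{-1}\ll w\ll1$, a two strategy game with coexistence fixates at time $w^{-1}\exp((V^*+o(1))Nw)$, where $V^*$ is explicit. This confirms the exponent conjectured by Cox and Durrett. (iii) With mutation rate $\mu$, Tarnita's formula holds whenever $w\ll\mu+1/N$, and it can fail when the two sides are comparable.
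\end{abstract}

\section{Introduction}

Let $\TL=(\ZZ\bmod L)^d$, where $d\ge3$, and let $N=L^d$. Each site $x$ holds a player with strategy $\xi(x)\in\{1,\dots,n\}$. Interactions are governed by a kernel $p$.

\begin{assum}
$p$ is an irreducible, finite range probability distribution on $\ZZ^d$ with $p(0)=0$ and $p(x)=p(-x)$.
\end{assum}

Given a payoff matrix $G$ and a small $w>0$, the player at $x$ has fitness $1+w\sum_yp(y-x)G_{\xi(x),\xi(y)}$. We treat both of the standard update rules.

\mn{\bf Birth-Death Dynamics.} The strategy at $x$ is copied to $y$ at rate $p(y-x)$ times the fitness of $x$.

\mn{\bf Death-Birth Dynamics.} At rate 1, site $y$ copies a site $x$, which is picked with weight $p(x-y)$ times the fitness of $x$.

\medskip
Cox and Durrett \cite{CD}, building on \cite{CDP,D14}, distinguished Regime 1, $N^{-2/d}\ll w\ll1$, from Regime 2, $N^{-1}\ll w\ll N^{-2/d}$. They obtained the following.

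\mn I. In Regime 2 the strategy frequencies converge to the solution of an ODE.

\mn II. If $w\sim CL^{-2\alpha}$ with $0<\alpha<1$, a game with a stable mixed equilibrium stays near it for time $\exp(cL^{d(1-\alpha)})$. A related model, the contact process with fast voting \cite{DLZ}, dies out by time $\exp(CL^{d-2\alpha}\log L)$. They conjectured that $d-2\alpha$ is the correct power.

\mn III. In Regime 2, the criterion of Tarnita, Wage, and Nowak \cite{TWN} for a strategy to be favored is valid if $\mu/w\to\infty$ sufficiently slowly.

\medskip
Chen \cite{C20} extended I to general rapidly mixing graphs and found the Gaussian fluctuations. For $w=O(1/N)$ he proved a diffusion limit \cite{C18}. Long survival was studied by Huo and Durrett \cite{HD} on random graphs, and by Agarwal, Simper, and Durrett \cite{ASD} for the $q$-voter model in Regime 2. The latter proved survival for every power of $N$ and conjectured survival for a stretched exponential time. For well mixed populations the exponential rate of fixation was computed by Assaf and Mobilia \cite{AsM}.

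Here we sharpen all of I--III. The main result, Theorem \ref{fix}, gives the exact exponential rate of the fixation time in both regimes and at the boundary between them. In place of the branching dual used in \cite{CD} we use an exponential supermartingale. Its construction is an instance of the perturbed test function method, see \cite{FK}, with the corrector built from the voter semigroup. Large deviation lower bounds are obtained by tilting, as in \cite{KOV}. To treat arbitrarily large tori we add a contour argument of the kind used for oriented percolation \cite{D84}.

Section 2 sets up voter model perturbations and Section 3 states the results. Sections 4 and 5 develop the tools, and Sections 6--8 contain the proofs of the theorems.

\section{Voter model perturbations}

We identify type $j$ with the $j$th unit vector, so that averages of $\xi$ are probability vectors. Let $U=N^{-1}\sum_x\xi(x)$ be the density. Put $\Delta f(x)=\sum_yp(y)(f(x+y)-f(x))$, and let $P_t=e^{t\Delta}$ be the random walk semigroup on $\TL$, with kernel $p_t$. Write $\|f\|^2=N^{-1}\sum_x|f(x)|^2$.

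In a {\it voter model perturbation}, site $x$ switches to $j\ne\xi(x)$ at rate
$$
c_j(x,\xi)=f_j(x,\xi)+wh^w_j(x,\xi)\ge0,\qquad f_j(x,\xi)=\sum_yp(y-x)1(\xi(y)=j).
$$
The $h^w_j$ are translation invariant, have a fixed finite range, and converge to limits $h_j$ as $w\to0$. The generator is $\cL=\cL_0+w\cL_1$, where $\cL_0$ generates the voter model. We have
$$
\cL\xi(x)=\Delta\xi(x)+w\Phi^w(x,\xi),
$$
where $\Phi^w$ is a local function that converges to a limit $\Phi$.

The voter model is dual to coalescing random walks. For a probability vector $z$, run these walks on $\ZZ^d$ forever and give the resulting classes independent types with law $z$. This produces the voter equilibrium with density $z$, and we write $\langle\cdot\rangle_z$ for its expectation. Let $p(0|x)$ be the probability that walks from $0$ and $x$ never meet. The {\it reaction term} and the {\it escape probability} are
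$$
\phi(z)=\langle\Phi(0,\cdot)\rangle_z,\qquad\gamma=\sum_xp(x)p(0|x).
$$
Note that $\phi$ is a polynomial, and that $\langle1(\xi(0)=i)f_j(0,\xi)\rangle_z=\gamma z_iz_j$ for $i\neq j$.

To compute $\phi$ for games, let $e_1,e_2,e_3$ be independent with law $p$. Set $(y_1,y_2,y_3)=(0,e_1,e_1+e_2)$ for Birth-Death and $(y_1,y_2,y_3)=(e_1,e_2,e_2+e_3)$ for Death-Birth. Expanding the rates in $w$ gives, in both cases,
\begin{equation}\label{triple}
\Phi_k(0,\xi)=E\big[\{1(\xi(y_2)=k)-1(\xi(y_1)=k)\}\,G_{\xi(y_2),\xi(y_3)}\big].
\end{equation}
Start coalescing walks on $\ZZ^d$ from $y_1,y_2,y_3$. Let $p_1>0$ be the probability that no two coalesce, $p_2$ the probability that only the second and third do, and $p_3$ the probability that only the first and third do. Then, as in \cite{D14,CD},
$$
\phi_k(z)=z_k\Big[p_1\big((Gz)_k-z\cdot Gz\big)+\sum_jz_j\big\{p_2(G_{k,k}-G_{j,j})+p_3(G_{k,j}-G_{j,k})\big\}\Big].
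$$

\section{Results for the torus}

Limits are taken as $L\to\infty$, with $w=w_L$. Except in Theorem \ref{tar} and its proof, our only assumption on $w$ is
\begin{equation}\label{range}
w\to0,\qquad Nw\to\infty.
\end{equation}
Initial states are nonrandom. Random ones can be handled by conditioning.

\subsection{Deviations from the ODE}

Call a sequence of configurations {\it flat with density $z_0$} if $\|P_{\ep/w}\xi-z_0\|\to0$ for each $\ep>0$. In Regime 2 this says only that $U\to z_0$. Samples from a product measure are flat in probability for any $w\to0$. For a smooth path $z$ of probability vectors with positive entries, let
$$
I(z)=\frac1{4\gamma}\int_0^T\sum_i\frac{(\dot z_i-\phi_i(z))^2}{z_i}\,dt.
$$

\begin{theorem}\label{ode}
Suppose that the initial states are flat with density $z_0$, and let $T<\infty$.

\noindent(a) Let $\bar z$ solve $d\bar z/dt=\phi(\bar z)$ with $\bar z(0)=z_0$. There is a $c>0$ so that for each $\delta>0$ and all large $L$,
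$$
\PP\Big(\sup_{t\le T}|U(t/w)-\bar z(t)|\ge\delta\Big)\le\exp(-c\delta^2Nw).
$$
(b) Let $z$ be a smooth path with positive entries and $z(0)=z_0$, and let $E_\delta=\{\sup_{t\le T}|U(t/w)-z(t)|<\delta\}$. For each $\delta>0$,
$$
\liminf_{L\to\infty}\frac{\log\PP(E_\delta)}{Nw}\ge-I(z).
$$
In Regime 2 we also have $\lim_{\delta\to0}\limsup_{L\to\infty}(Nw)^{-1}\log\PP(E_\delta)=-I(z)$.
\end{theorem}

Part (b) shows that the speed $Nw$ in (a) is optimal. The functional $I$ is the Freidlin--Wentzell action of a Wright--Fisher diffusion, see \cite{FW,DF}.

\subsection{Time to fixation}

In this subsection there are two types, called 0 and 1. The quantities $\xi(x)$, $U$, $z$ and $\phi$ are now scalars that refer to type 1.

\begin{assum}\label{coex}
(i) $c_1(x,\xi)=0$ whenever $f_1(x,\xi)=0$. Either the same is true for type $0$, or $\phi(1)<0$.

\noindent(ii) $\phi(z)=z(1-z)r(z)$, and there are $\rho\in(0,1)$ and $c>0$ with $r(z)/(\rho-z)\ge c$ for $z\in(0,1)\setminus\{\rho\}$.
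\end{assum}

Define
$$
V(z)=\frac1\gamma\int_z^\rho r(y)\,dy,\qquad V^*=\min\{V(0),V(1)\}.
$$
Then $V(0)<\infty$, while $V(1)=\infty$ exactly when $\phi(1)<0$. Let $\tau$ be the time at which the process reaches an absorbing state, that is, all 0's or (when $\phi(1)=0$) all 1's.

\begin{theorem}\label{fix}
Suppose that Assumption \ref{coex} holds and $r$ is nonincreasing. Take any initial states whose densities stay in a compact subset of $(0,1)$, or of $(0,1]$ if $\phi(1)<0$. Then
$$
\frac{\log(w\tau)}{Nw}\to V^*\ \hbox{ in probability},\qquad\frac{\log(w\,\EE\tau)}{Nw}\to V^*.
$$
With probability tending to 1, the 1's die out if $V(0)<V(1)$, and the 0's die out if $V(1)<V(0)$.
\end{theorem}

\begin{theorem}\label{exit}
Suppose that Assumption \ref{coex} holds and $r$ is nonincreasing. Let $0<a<\rho<b<1$, and let $\sigma$ be the exit time of $U$ from $(a,b)$. If the initial states are flat with density in $(a,b)$, then
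$$
\frac{\log(w\sigma)}{Nw}\to\min\{V(a),V(b)\}\ \hbox{ in probability}.
$$
\end{theorem}

\noindent
If $r$ is not monotone, the proofs still give the upper bounds in both theorems, and give the lower bounds with some positive constant. We do not identify the constant in that case.

\mn{\bf Two strategy games.} Under either update rule, the coexistence case is $\phi(z)=\lambda z(1-z)(\rho-z)$ with $0<\rho<1$ and $\lambda=p_1(G_{1,2}+G_{2,1}-G_{1,1}-G_{2,2})>0$. All the hypotheses hold, and
$$
V(z)=\frac{\lambda(z-\rho)^2}{2\gamma},\qquad V^*=\frac{\lambda}{2\gamma}\min\{\rho,1-\rho\}^2.
$$
For $w=L^{-2\alpha}$ this gives $\log\tau\sim V^*L^{d-2\alpha}$. The strategy that is more common in the mixed equilibrium is the one that fixates.

\mn{\bf Contact process with fast voting.} Here $h_0=1$ and $h_1=\lambda f_1$, so $r(z)=\nu-1/(1-z)$ with $\nu=\lambda\gamma$. For $\nu>1$ we get
$$
V^*=(\nu-1-\log\nu)/\gamma.
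$$
In particular the factor $\log L$ in II is not needed.

\mn{\bf $q$-voter model.} Take $q=1-w$ and $d=3$. By Theorem 2 of \cite{ASD}, $r(z)$ is $1-2z$ times a polynomial that is positive on $[0,1]$. Hence $\log(w\tau)$ and $\log(w\sigma)$ are of order $Nw$, which proves the conjecture made there.

\subsection{Tarnita's formula}

Return to games with $n$ strategies, and let each player switch to a uniformly chosen strategy at rate $\mu\in(0,1]$. Let $\pi_w$ be the stationary distribution. Strategy $k$ is {\it favored} if $\pi_w(U_k)>1/n$. The criterion of \cite{TWN} involves
$$
\Gamma_1=\frac1n\sum_jG_{k,j}-\frac1{n^2}\sum_{i,j}G_{i,j},\quad
\Gamma_2=G_{k,k}-\frac1n\sum_jG_{j,j},\quad
\Gamma_3=\frac1n\sum_j(G_{k,j}-G_{j,k}).
$$
Define $\alpha_1,\alpha_2,\alpha_3$ in the same way as $p_1,p_2,p_3$, but using walks on $\TL$ that are killed at rate $\mu$. These identity by descent probabilities depend on $L$ and $\mu$, but not on $n$ or $G$.

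\begin{theorem}\label{tar}
(a) There are constants $C,L_0,w_0$, depending only on $p$ and $G$, so that for all $L\ge L_0$, $w\le w_0$ and $0<\mu\le1$,
$$
\Big|\pi_w(U_k)-\frac1n-\frac w{n\mu}\sum_{i=1}^3\alpha_i\Gamma_i\Big|\le C\Big(\frac w{\mu+1/N}\Big)^2.
$$
(b) Suppose that $L\to\infty$, $\mu\to0$ and $w\ll\mu+1/N$. Put $\theta=N\mu/\gamma$. Then
$$
\pi_w(U_k)-\frac1n=\frac{w}{n(\mu+\gamma/N)}\Big[\frac{\theta p_1}{2+\theta}\Gamma_1+\Big(p_2+\frac{p_1}{2+\theta}\Big)\Gamma_2+\Big(p_3+\frac{p_1}{2+\theta}\Big)\Gamma_3+o(1)\Big].
$$
\end{theorem}

When $N\mu\to\infty$ the bracket tends to $n\phi_k(1/n,\dots,1/n)$. If this number is not 0, its sign decides whether $k$ is favored. This is III, with no restriction to Regime 2 and no condition on how fast $\mu/w$ grows. Formally setting $p_1=1$ and $p_2=p_3=0$ gives the well mixed criterion of Antal et al.\ \cite{Ant}. First order expansions in $w$ for a fixed population are well known \cite{TWN,C13,AM}. What is new in (a) is that the error bound is uniform in $N$ and $\mu$.

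The condition in (b) cannot be weakened to $w=O(\mu+1/N)$. To see this, take Birth-Death updating in Regime 2 with $\mu=w$, $n=3$ and $G_{i,j}=g_i$. Treating mutation as part of the perturbation, the ODE is
$$
\dot z_k=\gamma z_k(g_k-g\cdot z)+1/3-z_k.
$$
This is the normalized form of a linear system with positive off-diagonal entries. By the Perron--Frobenius theorem it has a globally attracting equilibrium $z^*$ that is continuous in $g$, and by Theorem \ref{ode} we have $\pi_w(U)\to z^*$. For $g=(1,0,-1)$ the equations $1/z_k^*=3(1+\gamma(g\cdot z^*-g_k))$ give $z^*_1>z^*_3$, so $g\cdot z^*>0$ and $z_2^*<1/3$. Thus for $g=(1,\ep,-1)$ with $\ep>0$ small, strategy 2 is not favored, although $\phi_2(1/3,1/3,1/3)>0$.

\section{Voter model estimates}

Constants $c,C$ may change from line to line but do not depend on $L$. We use the standard bounds
\begin{equation}\label{heat}
|p_t(x)-1/N|\le C(1+t)^{-d/2},\qquad\sum_x|p_t(x+y)-p_t(x)|\le C|y|/\sqrt t.
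\end{equation}
The first comes from Fourier inversion, as in Proposition 1 of \cite{CD}. The second holds because the number of steps of a given kind is Poisson, and shifting a Poisson variable with mean $ct$ by 1 costs $O(t^{-1/2})$ in total variation.

Two independent walks that meet stay together for a unit of time with probability at least $e^{-2}$. So for any starting points and $t_0\ge1$,
\begin{equation}\label{meet}
\PP(\hbox{they meet during }[t_0,t_0+t])\le C\big(t_0^{1-d/2}+(t+1)/N\big).
\end{equation}
The mean time for a walk to get from $x$ to $0$ is $N\int_0^\infty(p_t(0)-p_t(x))\,dt\le CN$. Oliveira \cite[Theorem 1.1]{O} proved that, for any reversible chain, the mean time $\tau_c$ for coalescing walks to merge into one is at most a universal constant times the largest mean hitting time. Hence, for any starting set,
\begin{equation}\label{coal}
\EE\tau_c\le CN.
\end{equation}
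For simple random walk this goes back to Cox \cite{Cox}.

Let $Q_t$ be the voter semigroup. Let $\delta_y(g)$ be the largest change in $g(\xi)$ that can be caused by changing $\xi(y)$, and put $\osc g=\sum_y\delta_y(g)$.

\begin{lemma}\label{voter}
(a) $\osc{Q_tg}\le\osc g$.

\noindent(b) If $g$ is local and $1\ll t\ll N$, then $Q_tg(\xi)-\langle g\rangle_{P_t\xi(0)}\to0$ uniformly in $\xi$.

\noindent(c) If $s\to\infty$ and $t\ll N$, then for the voter model started at $\xi$ we have $\EE|P_s\xi_t(x)-P_{s+t}\xi(x)|^2\to0$ uniformly in $\xi$.
\end{lemma}

\begin{proof}
Changing $\xi_0(y)$ affects $\xi_t(x)$ only if the dual walk from $x$ ends at $y$. Thus $\delta_y(Q_tg)\le\sum_x\delta_x(g)p_t(y-x)$, which gives (a).

For (b), run the dual from the support of $g$ up to a fixed time $t_0$. As $L\to\infty$, the partition and the positions at that time converge to those on $\ZZ^d$. By \eqref{meet}, the surviving walks can be taken to be independent from then on, at a cost of $Ct_0^{1-d/2}+o(1)$. By \eqref{heat}, each of their final positions has a law within $o(1)$ of $p_t$ in total variation. So the classes receive asymptotically independent types with law $P_t\xi(0)$. Now let $t_0\to\infty$.

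In (c), $P_{s+t}\xi(x)$ is the mean of $P_s\xi_t(x)$. By duality, the variance is at most a constant times the probability that two independent walks from $x$ meet during $[s,s+t]$. Apply \eqref{meet}.
\end{proof}

\section{An exponential supermartingale}

Fix $s=s_L$ with $w^{-3/4}\le s\ll1/w$, and put $\bar s=\sqrt{s/w}$. By \eqref{range}, \eqref{heat} and $d\ge3$,
\begin{equation}\label{scales}
1\ll s\ll\bar s\ll1/w\ll N,\qquad\sum_yp_s(y)^2=p_{2s}(0)=o(w).
\end{equation}
Let $u=P_s\xi$ be the smoothed configuration. For a vector $\psi$ let
$$
H(z,\psi)=\psi\cdot\phi(z)+\gamma\var_z(\psi),\qquad\var_z(\psi)=\sum_iz_i\psi_i^2-(z\cdot\psi)^2.
$$

Let $v(t,z)$ be a function for which $v$, $\partial_tv$ and $\nabla v$ are bounded and Lipschitz. In this section we also allow $h^w$ and $h$ to depend on time, with $h^w\to h$ uniformly and $h$ Lipschitz in time. When the process is at time $t$, these functions are evaluated at time $wt$, and we omit this argument. Define
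$$
\cH(z)=\partial_tv(z)+H(z,\nabla v(z)),\qquad\overline\cH(x)=\frac1{\bar s}\int_0^{\bar s}\cH(P_{t'}u(x))\,dt'.
$$

\begin{prop}\label{super}
There are $\ep_L\to0$ and adapted processes $Z_x$, $x\in\TL$, with the following properties for every initial state.

\noindent(i) For $t_1\le t_2$, the increment $Z_x(t_2)-Z_x(t_1)$ differs by at most $\ep_Lw(1+w(t_2-t_1))$ from
$$
w\Big\{v(u(x))\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\big(\nabla v(u(x))\cdot\Delta u(x)+w\overline\cH(x)\big)\,dt\Big\}.
$$
(ii) For any predictable weights $\chi_t(x)\in[0,1]$, the process $\exp\big(\sum_x\int_0^t\chi_{t'}(x)\,dZ_x(t')\big)$ is a supermartingale.
\end{prop}

\begin{proof}
All error terms below are uniform in $x$, $\xi$ and time.

\mn{\it Step 1. The corrector.} Let
$$
B(y,\xi,\psi)=\psi\cdot\Phi(y,\xi)+\frac12\sum_jf_j(y,\xi)(\psi_j-\psi_{\xi(y)})^2,
$$
so that $\langle B(0,\cdot,\psi)\rangle_z=H(z,\psi)$. Put
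$$
g_x(\xi)=\partial_tv(u(x))+\sum_yp_s(y-x)B\big(y,\xi,\nabla v(u(x))\big).
$$
Both $|g_x|$ and $\osc{g_x}$ are bounded. We claim that if $s\ll t'\le\bar s$, then
$$
Q_{t'}g_x(\xi)=\cH(z)+o(1),\qquad\hbox{where }z=P_{t'}u(x).
$$
By Lemma \ref{voter}(c), inside $g_x(\xi_{t'})$ we may replace $P_s\xi_{t'}(x)$ by the constant $z$. By Lemma \ref{voter}(b), the mean of $B(y,\xi_{t'},\nabla v(z))$ is $H(P_{t'}\xi(y),\nabla v(z))+o(1)$. Finally \eqref{heat} gives $\sum_yp_s(y-x)|P_{t'}\xi(y)-z|\le C\sqrt{s/t'}$. This proves the claim.

Now define
$$
k_x=\int_0^{\bar s}(1-t'/\bar s)\,Q_{t'}g_x\,dt'.
$$
Integration by parts and the claim give $\cL_0k_x=-g_x+\overline\cH(x)+o(1)$. By Lemma \ref{voter}(a), both $|k_x|$ and $\osc{k_x}$ are at most $C\bar s$. Hence $w\cL_1k_x$ is $O(w\bar s)=o(1)$, and so is the derivative of $k_x$ with respect to the time of the process.

\mn{\it Step 2. The drift.} Let $F_x=wv(u(x))+w^2k_x$. A switch at $y$ changes $u(x)$ by $O(p_s(y-x))$. Taylor's theorem and \eqref{scales} therefore give
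$$
\cL v(u(x))=\nabla v(u(x))\cdot\big(\Delta u(x)+wP_s\Phi(x)\big)+o(w).
$$
Combining this with Step 1,
\begin{equation}\label{drift}
\Big(\frac\partial{\partial t}+\cL\Big)F_x=w\nabla v(u(x))\cdot\Delta u(x)+w^2\big(\overline\cH(x)-\Theta_x+o(1)\big),
\end{equation}
where $\Theta_x=\frac12\sum_{y,j}p_s(y-x)f_j(y,\xi)\big(\partial_jv-\partial_{\xi(y)}v\big)^2(u(x))$.

\mn{\it Step 3. The jumps.} Fix $\chi$ with values in $[0,1]$. When site $y$ switches to $j$, the sum $\sum_x\chi(x)F_x$ jumps by $J=J'+J''$, where
\begin{align*}
J'&=w\sum_x\chi(x)p_s(y-x)\big(\partial_jv-\partial_{\xi(y)}v\big)(u(x)),\\
|J''|&\le C\sum_x\chi(x)\big(wp_s(y-x)^2+w^2\delta_y(k_x)\big).
\end{align*}
Translation invariance gives $\sum_x\delta_y(k_x)=\osc{k_0}$. So $|J'|+|J''|\le Cw$, and
$$
e^J-1-J\le\tfrac12(J')^2+Cw|J''|+Cw^2|J'|.
$$
We also have $\sum_{y,j}|J'|\le Cw\sum_x\chi(x)$ and $\sum_{y,j}|J''|\le o(w)\sum_x\chi(x)$. Since $\sum_x\chi(x)p_s(y-x)\le1$, we can apply the Cauchy--Schwarz inequality to $(J')^2$ and obtain
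\begin{equation}\label{jumps}
\sum_{y,j}c_j(y,\xi)(e^J-1-J)\le w^2\sum_x\chi(x)\big(\Theta_x+o(1)\big).
\end{equation}

The terms $\Theta_x$ cancel when \eqref{drift} and \eqref{jumps} are added. Let
$$
Z_x(t)=F_x(t)-\int_0^t\big(w\nabla v(u(x))\cdot\Delta u(x)+w^2\overline\cH(x)+\ep_L'w^2\big)\,dt',
$$
where $\ep'_L\to0$ dominates the errors. The process in (ii) is then the usual exponential martingale of a jump process multiplied by a nonincreasing process. Since $w^2|k_x|\le Cw^2\bar s=o(w)$, (i) also holds.
\end{proof}

\section{Proof of Theorem \ref{ode}}

By flatness we can choose $s$ in Section 5 so that $\|P_s\xi_0-z_0\|\to0$. Since $P_t$ is a contraction, any larger $s\ll1/w$ also works.

\begin{proof}[Proof of (a)]
We allow $h$, and hence $\phi$, to depend smoothly on time. Take $v(t,z)=e^{-Kt}|z-\bar z(t)|^2$. Since $\phi$ is Lipschitz and $\var_z(\psi)\le|\psi|^2$, we have $\cH\le(C-K)v\le0$ when $K$ is large. Convexity gives
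$$
\sum_x\nabla v(u(x))\cdot\Delta u(x)\le\sum_x\Delta(v\circ u)(x)=0.
$$
Thus for $t\le T/w$,
$$
\sum_x(Z_x(t)-Z_x(0))\ge Nw\big(e^{-KT}\|P_s\xi_t-\bar z(wt)\|^2-o(1)\big).
$$
Proposition \ref{super} with $\chi\equiv1$ and the maximal inequality now yield
\begin{equation}\label{stayflat}
\PP\Big(\sup_{t\le T/w}\|P_s\xi_t-\bar z(wt)\|\ge\delta\Big)\le\exp\big(-Nw(e^{-KT}\delta^2-o(1))\big).
\end{equation}
This implies (a), because $U$ is the spatial average of $P_s\xi$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\psi_i=(\dot z_i-\phi_i(z))/(2\gamma z_i)$. Then $z\cdot\psi=0$ and
$$
I(z)=\gamma\int_0^T\var_z(\psi)\,dt=\int_0^T\big(\psi\cdot\dot z-H(z,\psi)\big)\,dt.
$$
Let $\tilde\PP$ be the law of the process with rates $c_j(y,\xi)\exp(w(\psi_j-\psi_{\xi(y)}))$. This is a time dependent voter model perturbation. Its reaction term at the point $z'$ has coordinates $\phi_i(z')+2\gamma z'_i(\psi_i-z'\cdot\psi)$, so its ODE is solved by $z$. Hence \eqref{stayflat} holds under $\tilde\PP$ with $\bar z=z$, and $\tilde\PP(E_\delta)\to1$.

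The relative entropy of $\tilde\PP$ with respect to $\PP$ on $[0,T/w]$ is
$$
\frac{w^2}2\,\tilde\EE\int_0^{T/w}\sum_{y,j}f_j(y,\xi_t)(\psi_j-\psi_{\xi_t(y)})^2\,dt+O(Nw^2).
$$
For local $g$ and $t\ge s$, Duhamel's formula and Lemma \ref{voter}(a) give $\tilde\EE g(\xi_t)=\tilde\EE Q_sg(\xi_{t-s})+O(ws)$. Duhamel's formula is used for a similar purpose in \cite{C20}. By Lemma \ref{voter}(b) and \eqref{stayflat}, the average of $\tilde\EE g(\xi_t)$ over all translates of $g$ is $\langle g\rangle_{z(wt)}+o(1)$. So the entropy is $Nw(I(z)+o(1))$. The entropy inequality, $-\log\PP(E)\le(\hbox{entropy}+\log2)/\tilde\PP(E)$, gives the lower bound.

In Regime 2 we may take $s\gg L^2$. Then $P_{t'}u(x)=U+o(1)$ uniformly, by \eqref{heat}. Apply Proposition \ref{super} with $v(t,z')=\psi(t)\cdot z'$ and $\chi\equiv1$. The Laplacian terms sum to 0. An integration by parts shows that on $E_\delta$,
$$
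\sum_x(Z_x(T/w)-Z_x(0))\ge Nw\big(I(z)-C\delta-o(1)\big).
$$
Markov's inequality gives the upper bound.
\end{proof}

\section{Proofs of Theorems \ref{fix} and \ref{exit}}

With two types we have $H(z,\psi)=\psi\phi(z)+\gamma\psi^2z(1-z)$, which vanishes at $\psi=V'(z)$. If $V$ is convex, the Laplacian term in Proposition \ref{super} has a favorable sign. This is why spatial inhomogeneity cannot lower the cost of fixation.

Let $W$ be a convex function on $[0,1]$ with Lipschitz derivative such that
\begin{equation}\label{Wdef}
W=0\hbox{ on }[\rho,1],\qquad W(0)>0,\qquad V'\le W'\le0\hbox{ on }(0,\rho).
\end{equation}
Put $\overline W(\xi)=N^{-1}\sum_xW(P_s\xi(x))$. The next result uses only part (ii) of Assumption \ref{coex}, so it remains true when 0 and 1 are interchanged.

\begin{prop}\label{key}
Let $\eta>0$. If $L$ is large, then for all initial states $\xi$, all $\beta\le W(0)$ and all $t_1$,
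\begin{align}
\PP\Big(\sup_{0\le t\le t_1}\overline W(\xi_t)\ge\beta\Big)&\le e^{-Nw(\beta-\overline W(\xi)-\eta)}+wt_1e^{-Nw(\beta-\eta)},\label{key1}\\
\PP\Big(\sup_{N\le t\le t_1}\overline W(\xi_t)\ge\beta\Big)&\le e^{-Nw(W(0)-\overline W(\xi)-\eta)}+wt_1e^{-Nw(\beta-\eta)}.\label{key2}
\end{align}
\end{prop}

It is not enough to use Proposition \ref{super} with $\chi\equiv1$. If a large part of the torus is empty, $\overline W$ decreases only along the boundary of that part, whereas the errors are proportional to the volume. We therefore work in cells of side about $w^{-1/2}$.

\subsection{Cells}

We may suppose that $\eta$ is small, and it suffices to prove the proposition with $C\eta$ in place of $\eta$, where $C$ depends only on $W$. Let
$$
v(z)=(1-\eta)W(z)+\ep(z-\rho)^2,\qquad v_0=v(0).
$$
Here $\cH(z)=z(1-z)v'(z)(r(z)+\gamma v'(z))$. By Assumption \ref{coex}(ii) and \eqref{Wdef}, we can choose $0<\ep<\eta/2$ so that $\cH<0$ on $(0,1)\setminus\{\rho\}$. We then have $0\le v\le v_0$, $v(1)<\eta/2$ and $|v-W|\le C\eta$. It is enough to prove the proposition for $\bar v(\xi)=N^{-1}\sum_xv(u(x))$ and $\beta\le v_0$.

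Let $R$ be a large constant. If $L\le2Rw^{-1/2}$, we use $m=1$ cell, with weight $\chi_1\equiv1$. Otherwise let $M=\lfloor L\sqrt w/R\rfloor$, $\ell=L/M$ and $m=M^d$. List the points of $\ell\{0,\dots,M-1\}^d$ as $x^1,\dots,x^m$, in such a way that consecutive points are neighbors in this grid. Define
$$
\chi_i(x)=\prod_{k=1}^d\cos^2\frac{\pi(x_k-x^i_k)}{2\ell}
$$
on the cube of side $2\ell$ centered at $x^i$, and $\chi_i=0$ off this cube. In both cases $\sum_i\chi_i=1$. Write
$$
[f]_i=\frac mN\sum_x\chi_i(x)f(x),\qquad X_i=[v(u)]_i,\qquad\Lambda=\frac{Nw}m.
$$
Then $[1]_i\to1$ and $\sum_iX_i=m\bar v$. Also $\Lambda\to\infty$, since $\Lambda$ is either $Nw$ or $w\ell^d\ge w^{1-d/2}$.

For adjacent cells, $(m/N)\sum_x\min(\chi_i,\chi_{i\pm1})\ge1/2-1/\pi-o(1)$, and $1/2-1/\pi>1/6$. Since $v_0-v\ge0$, it follows that for large $L$,
\begin{equation}\label{overlap}
X_{i\pm1}\le\tfrac56v_0+X_i.
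\end{equation}
Say that cell $i$ is {\it intermediate} if $\eta<X_i<v_0-\eta$.

\begin{lemma}\label{gain}
We can choose $R$, a constant $C$, and times $T=T_L$ with $1\le wT\le C$, so that for large $L$ and all $\xi$ and $i$,
$$
T\,\big[v'(u)\Delta u+w\overline\cH\big]_i\le\eta-v_01(\hbox{cell $i$ is intermediate}).
$$
\end{lemma}

\begin{proof}
Let $|\nabla u|^2(x)=\sum_yp(y)(u(x+y)-u(x))^2$. Since $v''\ge2\ep$, we have $v'(u)\Delta u\le\Delta(v\circ u)-\ep|\nabla u|^2$. Summation by parts gives
$$
\big[v'(u)\Delta u+w\overline\cH\big]_i\le C_0\ell^{-2}-\ep\big[|\nabla u|^2\big]_i-w\big[|\overline\cH|\big]_i.
$$
Here $C_0$ does not depend on $R$, and the first term on the right is absent when $m=1$.

For $m>1$ take $T=\eta\ell^2/C_0$. If no large $R$ works, there is a sequence of intermediate cells, with $R\to\infty$ and $L\to\infty$, along which
$$
\ell^2\big[|\nabla u|^2\big]_i\le C,\qquad\big[|\overline\cH|\big]_i\le C/R^2.
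$$
Rescale the cube that supports $\chi_i$ to $(-1,1)^d$, and interpolate $u$ multilinearly. As $p$ is irreducible, the resulting functions are bounded in $H^1_{\rm loc}$. They are also uniformly bounded. By Rellich's theorem a subsequence converges in $L^2$ to some $u^*\in H^1_{\rm loc}$. Since $\bar s/\ell^2\to0$, the functions $P_{t'}u$ have the same limit, uniformly in $t'\le\bar s$. Hence $\cH(u^*)=0$ a.e., so $u^*$ takes values in $\{0,\rho,1\}$. An $H^1_{\rm loc}$ function on a cube with finitely many values is constant. Therefore $X_i$ tends to $v_0$, $0$ or $v(1)<\eta/2$, which is impossible for intermediate cells.

Now fix $R$ and let $m=1$. It suffices to show that $w^{-1}[|\nabla u|^2]_1+[|\overline\cH|]_1$ is bounded away from 0 on intermediate configurations, since we can then take $T=C/w$. Suppose that it tends to 0 along a sequence. As $L^2\le4R^2/w$, the Poincar\'e inequality on the torus gives $\|u-U\|\to0$. Then $\|P_{t'}u-U\|\to0$ uniformly in $t'$, so $\cH(U)\to0$. We reach the same contradiction.
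\end{proof}

Define
$$
A_i(t)=X_i(t)+\frac{v_0}T\int_0^t1(\hbox{cell $i$ is intermediate at time }t')\,dt'.
$$
Let $I_k=[kT,(k+1)T]$, and let $Y(i,k)$ be the supremum of $A_i(t_2)-A_i(t_1)$ over $t_1\le t_2$ in $I_k\cup I_{k+1}$.

\begin{lemma}\label{rise}
Let $L$ be large. Let $\mathcal A$ be a finite set of pairs $(i,k)$ such that $|k-k'|\ge2$ whenever $(i,k)$ and $(i,k')$ are distinct members. Then
$$
\EE\exp\Big(\Lambda\sum_{(i,k)\in\mathcal A}\big(Y(i,k)-6\eta\big)\Big)\le1.
$$
\end{lemma}

\begin{proof}
By Proposition \ref{super}(i) and Lemma \ref{gain}, if $0\le t_2-t_1\le2T$ then
$$
\sum_x\chi_i(x)(Z_x(t_2)-Z_x(t_1))\ge\Lambda\big(A_i(t_2)-A_i(t_1)-3\eta\big).
$$
For each $(i,k)\in\mathcal A$, choose levels $a_1,a_2\in\eta\ZZ\cap[-5v_0,5v_0]$. Let $\sigma_1$ be the first time $t\ge kT$ with $A_i(t)-A_i(kT)\le a_1$. Let $\sigma_2$ be the first time $t\ge\sigma_1$ with $A_i(t)-A_i(kT)\ge a_2$. Truncate both times at $(k+2)T$. The weight $\sum_{\mathcal A}\chi_i(x)1(\sigma_1<t\le\sigma_2)$ is predictable and at most 1. So Proposition \ref{super}(ii) gives
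$$
\EE\exp\Big(\Lambda\sum_{\mathcal A}\big(A_i(\sigma_2)-A_i(\sigma_1)-3\eta\big)\Big)\le1.
$$
The oscillation of $A_i$ on $I_k\cup I_{k+1}$ is at most $4v_0$. Hence on every sample path some choice of levels makes $A_i(\sigma_2)-A_i(\sigma_1)\ge Y(i,k)-2\eta$. Sum over all choices of levels. There are at most $C^{|\mathcal A|}\le e^{\eta\Lambda|\mathcal A|}$ of them.
\end{proof}

\subsection{The contour argument}

\begin{proof}[Proof of Proposition \ref{key}]
Think of $(i,k)$ as a unit square in column $i$ and row $k$. Call it {\it good} if $X_i(t)\le\eta$ for some $t\in I_k$, and {\it bad} otherwise. If $(i,k+1)$ is bad and $t\in I_k$, then
\begin{equation}\label{bad}
Y(i,k)\ge v_0-\eta-X_i(t).
\end{equation}
Indeed, either $X_i$ reaches $v_0-\eta$ during $I_{k+1}$, or the cell is intermediate throughout $I_{k+1}$ and the integral term in $A_i$ grows by $v_0$. In the same way, if $(i,0)$ is bad then $Y(i,0)\ge v_0-\eta-X_i(0)$.

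Call a bad square $(i,k+1)$ a {\it fault} if one of $(i-1,k)$, $(i,k)$, $(i+1,k)$ is good. By \eqref{overlap} and \eqref{bad}, for small $\eta$ every fault has
\begin{equation}\label{fault}
Y(i,k)\ge v_0/6-2\eta\ge v_0/8+6\eta.
\end{equation}

Suppose that $\bar v(\xi_t)\ge\beta$ at some time $t\le t_1$, say $t\in I_K$ with $K\le t_1/T\le wt_1$. Keep the labels in rows $0,\dots,K-1$. Add an artificial row $-1$ of good squares and an artificial row $K$ of bad ones. Orient each edge that separates a good square from a bad one so that the good square is on its right.

At interior vertices the in-degree equals the out-degree. On the left side of the strip one more edge leaves than enters, and on the right side the reverse is true. So these edges contain a self-avoiding path from the left side to the right side. Let $q$ be its length. Unless $K\ge1$, we have $q=m$ and the path runs along the top of row $-1$. If $K\ge1$, the number of possible starting heights is at most $wt_1+1\le2wt_1$.

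\mn{\it Case 1: $q\ge500m$.} Let $q_R$ and $q_V$ be the numbers of rightward and vertical steps. There are at most $q_R$ leftward steps. At least $q_R-2m$ of the rightward steps lie between two genuine rows, and each of these has a fault above it. Each pair of consecutive vertical steps also borders a fault, and there are at least $(q_V-2q_R)^+$ such pairs. Since $q\le4q_R+(q_V-2q_R)^+$, we have found at least $q/4-2m\ge q/8$ faults, each counted at most three times. Keeping the better parity of rows leaves at least $q/48$ faults to which Lemma \ref{rise} applies.

For a given starting height there are at most $C^q$ choices of a path and of a set of squares adjacent to it, whatever the value of $K$. By \eqref{fault}, Case 1 has probability at most
$$
2wt_1\sum_{q\ge500m}C^qe^{-\Lambda v_0q/384}\le wt_1e^{-Nwv_0}.
$$

\mn{\it Case 2: $q<500m$.} The path crosses each column $i$ from left to right. Say that it first does so between rows $k_i$ and $k_i+1$. Then $(i,k_i)$ is good and $(i,k_i+1)$ is bad, where $-1\le k_i\le K-1$. Let $k_i^+=\max(k_i,0)$. We claim that
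\begin{equation}\label{column}
Y(i,k_i^+)\ge X_i(t)-3\eta-X_i(0)1(k_i=-1),
\end{equation}
and that $X_i(t)$ can be replaced by $v_0$ if $k_i<K-1$. For $k_i<K-1$ this follows from \eqref{bad}, its analogue for row 0, and $X_i(t)\le v_0+\eta$. For $k_i=K-1$, compare $X_i(t)$ with its value at a time in $I_{K-1}$ when $X_i\le\eta$, or with $X_i(0)$ if $K=0$.

For a given starting height, the number of possible vectors $(k_1,\dots,k_m)$ is at most $C^m=e^{o(Nw)}$. If all $k_i\ge0$, then \eqref{column} gives $\sum_iY(i,k_i)\ge m(\beta-3\eta)$. By Lemma \ref{rise}, this happens for one of the possible vectors with probability at most $wt_1e^{-Nw(\beta-10\eta)}$.

If some $k_i=-1$, then the path starts at height at most $500m$. So there are only $e^{o(Nw)}$ possible vectors in all. Now $\sum_iY(i,k_i^+)\ge m(\beta-\bar v(\xi)-3\eta)$, and Lemma \ref{rise} gives the bound $e^{-Nw(\beta-\bar v(\xi)-10\eta)}$. This proves \eqref{key1}.

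Finally, if $t\ge N$ then $K\ge cNw-1\gg m$. In that case a path of length less than $500m$ with some $k_i=-1$ has all $k_i<K-1$. So $\beta$ can be replaced by $v_0$ in the last bound, which proves \eqref{key2}.
\end{proof}

\subsection{Lower bounds on the times}

If $r$ is nonincreasing, then $W=V1_{[0,\rho]}$ satisfies \eqref{Wdef}. In general $W(z)=c((\rho-z)^+)^2$ does, for small $c>0$. Convexity gives
\begin{equation}\label{jensen}
W(U)\le\overline W(\xi)\le(1-U)W(0).
\end{equation}

Apply \eqref{key1} with $\beta=W(0)$. If the initial density is bounded away from 0, then by \eqref{jensen}, for each $\eta>0$ the probability that the 1's die out before time $w^{-1}e^{Nw(W(0)-\eta)}$ tends to 0. When $\phi(1)=0$ the same argument applies to the 0's. This proves the lower bounds on $\tau$, and hence on $\EE\tau$.

For Theorem \ref{exit}, choose $s$ as in Section 6. If $z_0>a$ is the initial density, then $\overline W(\xi_0)\to W(z_0)<W(a)$. By \eqref{jensen}, $U\le a$ implies $\overline W\ge W(a)$, so we can use \eqref{key1} with $\beta=W(a)$. The upper endpoint is handled in the same way. For monotone $r$ we there use $W'=\min\{V',V'(b)\}$ on $[\rho,1]$, which is Lipschitz even when $V(1)=\infty$.

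\subsection{Upper bounds on the times}

\begin{lemma}\label{finish}
Suppose that $c_1=0$ whenever $f_1=0$. There are constants $C_1,C_2$ so that, starting from any state with density $U\le1/2$, the 1's die out by time $C_1N$ with probability at least $\frac14e^{-C_2NwU}$.
\end{lemma}

\begin{proof}
The nonzero values of $f_j$ are bounded below, so $c_1\le(1+Cw)f_1$ and $c_0\ge(1-Cw)f_0$. By the basic coupling, our process lies below the biased voter model $\xi^+$ that has these two rates. Let $\xi^-$ be the biased voter model with the factors $1\pm Cw$ interchanged. It lies below the voter model.

Since $p$ is symmetric, $\xi^+$ and $\xi^-$ have the same total jump rate in each state. Hence every path that ends in extinction has likelihood ratio $((1-Cw)/(1+Cw))^{NU}$ for $\xi^+$ with respect to $\xi^-$. By duality and translation invariance, the voter model dies out by time $t$ with probability at least $(1-U)\PP(\tau_c\le t)$. Now use \eqref{coal}.
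\end{proof}

We now combine this with two further facts. Fix a small $\delta>0$.

First, suppose that the initial density is in $[\delta,1-\delta]$. Apply \eqref{key2} with $t_1=N$, a small $\beta$ and the quadratic $W$, and do the same with 0 and 1 interchanged. By \eqref{jensen} we get $\|P_s\xi_N-\rho\|\to0$ in probability, uniformly over such initial states. So with probability at least $1/2$, $\xi_N$ lies in a set of configurations from which every sequence is flat with density $\rho$.

Second, let $0<a'<\rho$ and $\ep>0$. The solution of $\dot z=-\phi(z)-\ep$ runs from $\rho$ to $a'$ in finite time, and its action is
$$
\int_{a'}^\rho\frac{(2\phi(z)+\ep)^2}{4\gamma z(1-z)}\,\frac{dz}{\phi(z)+\ep}\ \to\ V(a')\qquad\hbox{as }\ep\to0.
$$

By Theorem \ref{ode}(b) and the continuity of $V$, these facts imply the following for fixed $0<a<\rho$ and $\eta>0$ and large $L$.

\mn$(*)$ From any state with density in $[\delta,1-\delta]$, the density reaches $[0,a]$ by time $2N$ with probability at least $e^{-Nw(V(a)+\eta)}$.

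\mn
The symmetric statement holds for $\rho<b<1$. Using $(*)$ on successive intervals of length $2N$ gives
$$
\EE\sigma\le2N\exp\big(Nw(\min\{V(a),V(b)\}+\eta)\big).
$$
Since $Nw=e^{o(Nw)}$, this completes the proof of Theorem \ref{exit}.

For Theorem \ref{fix} we may assume that $V(0)\le V(1)$, because otherwise $\phi(1)=0$ and the two types can be interchanged. We claim that from every state, absorption occurs by time $CN$ with probability at least $\exp(-Nw(V(0)+C_2\delta+2\eta))$.

If $U\le\delta$, this follows from Lemma \ref{finish}. If $\delta\le U\le1-\delta$, use $(*)$ with $a=\delta$ and then Lemma \ref{finish}. If $U>1-\delta$ and $\phi(1)=0$, apply Lemma \ref{finish} to the 0's. If $U>1-\delta$ and $\phi(1)<0$, the drift of $U$ is at most $w(\phi(1)+C\delta+o(1))\le-cw$. So $U$ enters $[\delta,1-\delta]$ in expected time $O(1/w)=o(N)$, and we are back in the second case.

This proves the claim. As $\delta$ and $\eta$ are arbitrary, $w\,\EE\tau\le e^{Nw(V^*+o(1))}$, and Markov's inequality gives the upper bound in probability. Finally suppose that $V(0)<V(1)<\infty$. Then with probability tending to 1, $\tau$ is smaller than the lower bound from Section 7.3 on the time for the 0's to die out. So it is the 1's that die out. If $V(1)=\infty$ there is only one absorbing state. \qed

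\section{Proof of Theorem \ref{tar}}

Let $Q^\mu_t$ be the semigroup of the voter model with mutation. In its dual, a lineage that meets a mutation is killed and receives a uniformly distributed type. Put $\zeta=w/(\mu+1/N)$.

\begin{lemma}\label{resolvent}
Let $g$ be a function of the sites in a fixed finite set $A$ that vanishes when $\xi$ is constant on $A$. Then $\int_0^\infty\osc{Q^\mu_tg}\,dt\le C/(\mu+1/N)$.
\end{lemma}

\begin{proof}
Run coalescing walks from $A$ without killing, and mark the mutations they meet. Let $\tau_c$ be the time at which they have all merged, and let $F$ be the event that a mutation is met before $\tau_c$. Changing $\xi_0(y)$ can affect $g(\xi_t)$ only if an unmarked lineage is at $y$ at time $t$, and in addition either $t<\tau_c$ or $F$ occurs.

Sum over $y$ and integrate over $t$. The first requirement alone gives the bound $C/\mu$. After $\tau_c$ the merged lineage is marked at rate $\mu$, so the two requirements together give the bound $C(\EE\tau_c+\PP(F)/\mu)$. This is at most $CN$, by \eqref{coal} and $\PP(F)\le|A|\mu\EE\tau_c$.
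\end{proof}

\begin{proof}[Proof of (a)]
The stationary distribution is unique, and hence translation invariant. Stationarity of $U_k$ gives the identity
\begin{equation}\label{balance}
\pi_w(U_k)-1/n=(w/\mu)\,\pi_w(\Phi^w_k).
\end{equation}
By \eqref{triple} and duality, $\pi_0(\Phi_k)=n^{-1}\sum_i\alpha_i\Gamma_i$.

Let $D_w=\pi_w(1-f_{\xi(0)}(0,\xi))$. By \eqref{coal}, both $D_0$ and the $\alpha_i$ are at most $C\min\{1,N\mu\}$, so $(w/\mu)D_0\le C\zeta$ and $(w/\mu)\alpha_i\le C\zeta$. In particular (a) is trivial unless $\zeta$ is small.

Under both update rules, $|h_j^w|\le Cf_j$ and $|h^w_j-h_j|\le Cwf_j$. For $g$ as in Lemma \ref{resolvent}, stationarity of $\pi_w$ gives
$$
|\pi_w(g)-\pi_0(g)|=w\Big|\int_0^\infty\pi_w(\cL_1Q^\mu_tg)\,dt\Big|\le CwD_w\int_0^\infty\osc{Q_t^\mu g}\,dt\le C\zeta D_w.
$$
Taking $g=1-f_{\xi(0)}(0,\xi)$ shows that $D_w\le2D_0$ when $\zeta$ is small. Taking $g=\Phi_k$ and using $w\le2\zeta$ then gives $|\pi_w(\Phi_k^w)-\pi_0(\Phi_k)|\le C\zeta D_0$. Insert this into \eqref{balance}.
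\end{proof}

\begin{proof}[Proof of (b)]
Put $\vartheta=\theta/(1+\theta)$, so that $(w/\mu)\vartheta=w/(\mu+\gamma/N)$. In view of (a), we need only find the $\alpha_i$ up to an error $o(\vartheta)$.

Let $q(x)$ be the probability that killed walks from $0$ and $x$ do not coalesce. Then $q(x)=1-g_\mu(x)/g_\mu(0)$, where $g_\mu(x)=\int_0^\infty e^{-\mu t}p_t(x)\,dt$. By \eqref{heat} and dominated convergence, $g_\mu(x)-1/(N\mu)$ tends to the Green's function on $\ZZ^d$, which equals $(1-p(0|x))/\gamma$. Hence
\begin{equation}\label{pair}
q(x)=\vartheta\,(p(0|x)+o(1))\ \hbox{ for fixed }x,\qquad N^{-1}\sum_xq(x)=\vartheta\,(1+o(1)).
\end{equation}
Write $q_{ij}=Eq(y_i-y_j)$. Listing the partitions of three points gives
$$
2\alpha_2=q_{12}+q_{13}-q_{23}-\alpha_1,\qquad2\alpha_3=q_{12}+q_{23}-q_{13}-\alpha_1.
$$
The same identities hold on $\ZZ^d$ for the $p_i$. So (b) will follow from
\begin{equation}\label{alpha1}
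\alpha_1=\vartheta\Big(\frac{\theta p_1}{2+\theta}+o(1)\Big).
\end{equation}
By passing to subsequences we may assume that $\theta$ converges in $[0,\infty]$.

Suppose that $\theta\to0$. In the event defining $\alpha_1$, a mutation must occur before the first meeting, and another must occur before the two remaining walks meet. By \eqref{coal} and the strong Markov property, $\alpha_1=O(\theta^2)$.

Suppose that $\theta\to\infty$. Up to a fixed time $t_0$, the killed walks agree with walks on $\ZZ^d$ with probability tending to 1. As in \eqref{meet}, the probability that two of them meet after $t_0$ while still alive is at most $C(t_0^{1-d/2}+1/(N\mu))$. So $\alpha_1\to p_1$.

Suppose finally that $\theta$ has a limit in $(0,\infty)$. Consider the neutral model with three types, and let $M_2=\pi_0(U_1U_2)$ and $M_3=\pi_0(U_1U_2U_3)$. By \eqref{pair}, $9M_2=\vartheta+o(1)$. Choose $t$ with $L^2\ll t\ll N$. During a time interval of length $t$, a fixed number of lineages meets no mutation with probability tending to 1, and $U$ changes by $o(1)$ in $L^2$. So Lemma \ref{voter}(b) and \eqref{heat} give
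$$
\pi_0(\varphi(U)g)=\pi_0(\varphi(U)\langle g\rangle_U)+o(1)
$$
for continuous $\varphi$ and local $g$. Applying this to the event that $\xi(y_i)=i$ for $i=1,2,3$ gives $\alpha_1/27=p_1M_3+o(1)$.

Next apply the generator to $U_1U_2U_3$. The first order terms contribute $\mu(M_2-3M_3)$. A switch from $i$ to $j$ produces the second order term $-U_k/N^2$, where $k$ is the third type, and there are six ordered pairs $(i,j)$. By the last display, stationarity becomes
$$
0=\mu(M_2-3M_3)-\frac{6\gamma}NM_3+o(1/N).
$$
Thus $27M_3=\vartheta\theta/(2+\theta)+o(1)$, which proves \eqref{alpha1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASD} Agarwal, P., Simper, M., and Durrett, R. (2020) The $q$-voter model on the torus. arXiv:2006.04162

\bibitem{AM} Allen, B., and McAvoy, A. (2018) A mathematical formalism for natural selection with arbitrary spatial and genetic structure. arXiv:1806.04717

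\bibitem{Ant} Antal, T., Traulsen, A., Ohtsuki, H., Tarnita, C.E., and Nowak, M.A. (2009) Mutation-selection equilibrium in games with multiple strategies. {\it J. Theor. Biol.} 258, 614--622

\bibitem{AsM} Assaf, M., and Mobilia, M. (2010) Large fluctuations and fixation in evolutionary games. arXiv:1007.0327

\bibitem{C13} Chen, Y.-T. (2013) Sharp benefit-to-cost rules for the evolution of cooperation on regular graphs. {\it Ann. Appl. Probab.} 23, 637--664

\bibitem{C18} Chen, Y.-T. (2018) Wright--Fisher diffusions in stochastic spatial evolutionary games with death-birth updating. {\it Ann. Appl. Probab.} 28, 3418--3490

\bibitem{C20} Chen, Y.-T. (2020) The replicator equation in stochastic spatial evolutionary games. arXiv:2010.06025

\bibitem{Cox} Cox, J.T. (1989) Coalescing random walks and voter model consensus times on the torus in $\ZZ^d$. {\it Ann. Probab.} 17, 1333--1366

\bibitem{CD} Cox, J.T., and Durrett, R. (2015) Evolutionary games on the torus with weak selection. arXiv:1511.04713

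\bibitem{CDP} Cox, J.T., Durrett, R., and Perkins, E.A. (2013) Voter model perturbations and reaction diffusion equations. {\it Ast\'erisque} 349

\bibitem{DF} Dawson, D.A., and Feng, S. (1998) Large deviations for the Fleming--Viot process with neutral mutation and selection. {\it Stoch. Proc. Appl.} 77, 207--232

\bibitem{D84} Durrett, R. (1984) Oriented percolation in two dimensions. {\it Ann. Probab.} 12, 999--1040

\bibitem{D14} Durrett, R. (2014) Spatial evolutionary games with small selection coefficients. arXiv:1406.5876

\bibitem{DLZ} Durrett, R., Liggett, T.M., and Zhang, Y. (2014) The contact process with fast voting. {\it Electron. J. Probab.} 19, paper 28

\bibitem{FK} Feng, J., and Kurtz, T.G. (2006) {\it Large Deviations for Stochastic Processes.} American Mathematical Society

\bibitem{FW} Freidlin, M.I., and Wentzell, A.D. (1984) {\it Random Perturbations of Dynamical Systems.} Springer

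\bibitem{HD} Huo, R., and Durrett, R. (2016) Latent voter model on locally tree-like random graphs. arXiv:1605.09039

\bibitem{KOV} Kipnis, C., Olla, S., and Varadhan, S.R.S. (1989) Hydrodynamics and large deviation for simple exclusion processes. {\it Comm. Pure Appl. Math.} 42, 115--137

\bibitem{O} Oliveira, R.I. (2012) On the coalescence time of reversible random walks. {\it Trans. Amer. Math. Soc.} 364, 2109--2128

\bibitem{TWN} Tarnita, C.E., Wage, N., and Nowak, M.A. (2011) Multiple strategies in structured populations. {\it Proc. Natl. Acad. Sci.} 108, 2334--2337

\end{thebibliography}

\end{document}
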